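\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Equidistribution of some Hodge loci]{A short proof of the equidistribution of some Hodge loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tayou's theorem on the growth and the equidistribution of the Hodge locus of a variation of Hodge structure of K3 type over a quasi-projective curve. On compact subsets, the theorem follows from Poisson summation and the Poincaré--Lelong formula. Bézout's theorem then shows that no mass escapes to infinity. The proof uses no modularity theorem, no ergodic theory and no description of Heegner divisors near the boundary.
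\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider an integral polarized variation of Hodge structure $\{\V_\Z,\mathcal F^\bullet\mathcal V,Q\}$ of weight $2$ with $h^{2,0}=1$ on a smooth connected complex quasi-projective curve $S$. Its fibers are assumed to be isomorphic to an even lattice $V$ of signature $(2,b)$, $b\geq3$, with quadratic form $Q(x)=\frac12(x.x)$. The variation is \emph{non-trivial} if its period map is not constant. It is \emph{simple} if no non-zero sub-variation has a non-zero torsion-free quotient. We write $\omega$ for the Chern form of the Hodge metric on $\mathcal F^2\mathcal V$, and $\mu$ for the corresponding measure on $S$.

Under these two hypotheses, the points of $S$ carrying a non-zero rational Hodge class are dense, by work of Green \cite[Prop.~17.20]{voisin} and Oguiso \cite{oguiso}. Tayou \cite{tayou} counted these points and showed that they are equidistributed. The purpose of this paper is to give a simpler proof of his theorem.
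\bigskip

Suppose that the local system $\V_\Z^\vee/\V_\Z$ is trivial. Fix $\gamma\in V^\vee/V$ and put $A_\gamma=\{-Q(\lambda),\ \lambda\in\gamma+V\}$. If $v$ is a local generator of $\mathcal F^2\mathcal V$, the Hodge locus of a flat real section $\lambda$ is defined, as a scheme, by the equation $(\lambda.v)=0$. For $n\in\Q_{>0}$, the Hodge locus of type $(\gamma,n)$ with its multiplicities is therefore the measure
$$\nu_n=\sum_{s\in S}\Big(\sum_{\lambda}\ord_s(\lambda.v)\Big)[s],$$
where $[s]$ is the Dirac mass at $s$ and $\lambda$ runs over the elements of $\V^\vee_{\Z,s}$ of class $\gamma$ with $(\lambda.\lambda)=-2n$. As in \cite{tayou}, both $\lambda$ and $-\lambda$ are counted when $2\gamma=0$. Let $N(\gamma,n)=\nu_n(S)$.

For $n\in-Q(\gamma)+\Z$ and $p$ prime, the local density is
$$\mu_p(\gamma,n,V)=\lim_{j\to\infty}\frac{|\{\lambda\in(\gamma+V)/p^jV,\ Q(\lambda)+n\equiv0 \bmod p^j\}|}{p^{(b+1)j}}.$$
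We set
$$\fS(n)=\prod_p\mu_p(\gamma,n,V),\qquad \kappa=\frac{(2\pi)^{1+\frac b2}}{\sqrt{|V^\vee/V|}\;\Gamma(1+\frac b2)},$$
and $c(n)=\kappa\, n^{b/2}\,\fS(n)$.

\begin{theorem}\label{main}
Assume that the variation is simple and non-trivial, and that $\V_\Z^\vee/\V_\Z$ is trivial. Then $0<\mu(S)<\infty$, and the following holds for every $\gamma\in V^\vee/V$.
\begin{itemize}
\item[(i)] If $n\notin A_\gamma$, then $N(\gamma,n)=0$. As $n\to+\infty$ in $A_\gamma$, we have $\fS(n)\asymp1$ and
$$N(\gamma,n)\sim\mu(S)\,c(n).$$
If $S$ is projective, then $N(\gamma,n)=\mu(S)\,c(n)+O(n^{\frac{b+2}4})$.
\item[(ii)] For every bounded continuous function $f$ on $S$,
$$\frac{\nu_n(f)}{N(\gamma,n)}\longrightarrow\frac{\mu(f)}{\mu(S)}\qquad\text{as $n\to+\infty$ in $A_\gamma$.}$$
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{tayou}, where $\gamma$ is required to be orthogonal to a maximal isotropic subgroup of $V^\vee/V$ and the error term is $O_\epsilon(n^{\frac{b+2}4+\epsilon})$. We refer to that paper for the applications to families of K3 surfaces.
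\bigskip

Tayou combines a local lower bound with a global upper bound. The lower bound comes from a theorem of Eskin and Oh \cite{eskinoh} based on unipotent flows. The upper bound comes from Borcherds' modularity theorem \cite{borcherds}, extended to a toroidal compactification, and from an estimate of the boundary terms by means of quasi-modular forms.

Both halves have since been developed. Tayou and Tholozan \cite{tt} proved equidistribution on relatively compact subsets in a very general homogeneous setting; for the total count on a non-compact curve they refer to \cite{tayou}. Bruinier and Zemel \cite{bz} and Engel, Greer and Tayou \cite{egt} determined the boundary corrections to modularity on toroidal compactifications. García \cite{garcia} obtained them on an arbitrary curve from Schmid's theorems on degenerations. These three papers give much finer information than an asymptotic formula, through a detailed analysis at infinity. Our observation is that Theorem \ref{main} does not require this analysis.

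Apart from textbook material, we use three classical facts on arithmetic quotients: the Baily--Borel compactification, Borel's algebraicity theorem and the logarithmic growth of the Hodge metric. They are stated in Section \ref{facts}. None of them concerns Hodge loci, and the original proof depends on them as well.

\subsection{Outline of the proof}
Let $f$ be a test function on a disc in $S$. Then $\nu_n(f)$ is the sum, over the points $\lambda/\sqrt n$ of the quadric $\{Q=-1\}$, of a weight which does not depend on $n$. By Hurwitz's theorem this weight is bounded and almost everywhere continuous. The equidistribution of integral points on the quadric thus gives the limit of $\nu_n(f)/c(n)$ at once. If $S$ is compact, the Poincaré--Lelong formula replaces the weight by a smooth one without changing the total mass. The error term in (i) is then the error term of the circle method.

It remains to bound the total mass when $S$ is not compact. In the Baily--Borel compactification, we add residual curves to the image of $S$ to obtain a complete intersection $B$. A general complete intersection $B'$ of the same type misses the boundary, so the theorem is known for $B'$. By Bézout's theorem, $B$ has at most as many points on a Heegner divisor as $B'$. But $B$ and $B'$ have the same volume, and each component of $B$ has asymptotically at least its expected number of points. Hence no component has more.
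\bigskip

The passage to the quadric, which goes back to Green, and the idea of playing lower bounds against a global upper bound are taken from \cite{tayou}. That paper also points out that the circle method can treat the quadric, and Shankar, Shankar, Tang and Tayou \cite{sstt} apply the circle method to Green functions of Heegner divisors. Our smoothing is a compactly supported version of Kudla's Green function \cite{kudla} and of the Kudla--Millson form \cite{km}. Degrees in the Baily--Borel compactification are a familiar way of bounding intersections, see \cite[\S7]{edixhoven}. We have not found in the literature the use of residual curves to rule out escape of mass.

\subsection{Outline of the paper}
Section 2 counts integral points on the quadric. Section 3 proves the theorem on compact subsets of $S$ and for projective $S$. Section 4 deduces the general case.

\subsection{Notations}
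We put $r=b+2$, $e(t)=\exp(2\pi it)$ and $dd^c=\frac i{2\pi}\partial\bar\partial$. The class $\gamma$ is fixed, and
$$L_n=\{\lambda\in\gamma+V,\ Q(\lambda)=-n\}.$$
Limits in $n$ are taken along $A_\gamma$. Implied constants never depend on $n$.

\section{Integral points on a quadric}

The results of this section are classical in nature; see \cite{hb} for sharper estimates when $\gamma=0$. We include the proofs, which are short. Let $dx$ be the Lebesgue measure on $V_\R$ giving $V$ covolume $1$. On the quadric $X=\{x\in V_\R,\ Q(x)=-1\}$ we use the measure $\sigma=dx/|dQ|$.

\subsection{The circle method}

\begin{proposition}\label{circle}
Let $w\in C_c^\infty(X)$. For $n\in-Q(\gamma)+\Z$ with $n\geq4$,
$$\sum_{\lambda\in L_n}w(\lambda/\sqrt n)=n^{b/2}\,\fS(n)\int_Xw\,d\sigma+O(n^{r/4}).$$
\end{proposition}

\begin{proof}
Extend $w$ to a smooth function with compact support in $\{Q<0\}$, and let $P=\sqrt n$. As $Q+n$ takes integer values on $\gamma+V$, the sum equals $\int_{\R/\Z}T(\alpha)\,d\alpha$, where
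$$T(\alpha)=\sum_{\lambda\in\gamma+V}w(\lambda/P)\,e\big(\alpha(Q(\lambda)+n)\big).$$
For coprime $a$ and $q$, Poisson summation on the cosets of $qV$ gives
\begin{equation}\label{poisson}
T\Big(\frac aq+\frac tn\Big)=P^r\sum_{\xi\in V^\vee}g_{a,q}(\xi)\,I(t,P\xi/q),
\end{equation}
with
\begin{align*}
g_{a,q}(\xi)&=q^{-r}\sum_{\lambda\in(\gamma+V)/qV}e\Big(\frac{a(Q(\lambda)+n)+(\xi.\lambda)}q\Big),\\
I(t,\eta)&=\int_{V_\R}w(x)\,e\big(t(Q(x)+1)-(\eta.x)\big)\,dx.
\end{align*}
For any fixed norm on $V_\R$, we have the uniform bounds
\begin{equation}\label{bounds}
g_{a,q}(\xi)\ll q^{-r/2},\qquad I(t,\eta)\ll(1+|t|)^{-r/2}\Big(1+\frac{|\eta|}{1+|t|}\Big)^{-r-1}.
\end{equation}
To prove the first, expand $|g_{a,q}(\xi)|^2$ as a sum over pairs $(\lambda+u,\lambda)$ with $u\in V/qV$. The sum over $\lambda$ vanishes unless $u\in qV^\vee$, which leaves at most $|V^\vee/V|$ values of $u$. Hence $|g_{a,q}(\xi)|^2\leq|V^\vee/V|\,q^{-r}$. The second bound holds for $|t|\leq1$, because the $I(t,\cdot)$ are then the Fourier transforms of a bounded family of Schwartz functions. For $|t|\geq1$, the formula for the Fourier transform of the Gaussian $e(tQ)$ gives
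$$|I(t,\eta)|=\mathrm{const}\cdot|t|^{-r/2}\,\Big|\int_{V_\R}\widehat w(u)\,e(-Q(u)/t)\,e\big((u.\eta)/t\big)\,du\Big|,$$
where $\widehat w=I(0,\cdot)$. The Schwartz functions $\widehat w\,e(-Q/t)$ again form a bounded family, and (\ref{bounds}) follows.

Now cut $\R/\Z$ into the Farey arcs of order $\lfloor P\rfloor$, see \cite[\S3.8]{hw}. There is one arc for each reduced fraction $a/q\in\Q/\Z$ with $q\leq P$. In the variable $t$ of (\ref{poisson}), this arc contains $[-R/2,R/2]$ and is contained in $[-R,R]$, where $R=P/q\geq1$. By (\ref{bounds}),
$$\int_{|t|\leq R}\sum_{\xi\neq0}|I(t,R\xi)|\,dt\ll R^{1-r/2},\qquad\int_{|t|\geq R/2}|I(t,0)|\,dt\ll R^{1-r/2}.$$
Moreover $\int_\R I(t,0)\,dt=\int_Xw\,d\sigma$, by Fourier inversion applied to the image of $w\,dx$ under $Q+1$, which has a smooth density. The integral of $T$ over the arc is therefore
$$P^b\,g_{a,q}(0)\int_Xw\,d\sigma+O\big(P^bq^{-r/2}R^{1-r/2}\big).$$
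The error is $O(P^{r/2-1}/q)$, and its sum over all the arcs is $O(P^{r/2})$.

Put $g_q=\sum_{a\in(\Z/q\Z)^\times}g_{a,q}(0)$. Then $g_q\ll q^{-b/2}$, so that $P^b\sum_{q>P}|g_q|\ll P^{r/2}$ since $b\geq3$. It remains to see that $\sum_{q\geq1}g_q=\fS(n)$. By orthogonality of characters,
$$\sum_{q\mid m}g_q=m^{1-r}\,|\{\lambda\in(\gamma+V)/mV,\ Q(\lambda)+n\equiv0\bmod m\}|.$$
The right-hand side is multiplicative in $m$ by the Chinese remainder theorem, so $g_q$ is multiplicative in $q$. Taking for $m$ the powers of $p$, we find that the Euler factors of $\sum_qg_q$ are
\begin{equation}\label{euler}
\mu_p(\gamma,n,V)=\sum_{j\geq0}g_{p^j}=1+O(p^{-b/2}).
\end{equation}
This proves the proposition.
\end{proof}

\subsection{The singular series}

\begin{lemma}\label{series}
We have $\fS(n)\asymp1$ for $n\in A_\gamma$.
\end{lemma}

\begin{proof}
By (\ref{euler}), it suffices to bound $\mu_p(\gamma,n,V)$ away from $0$ for each fixed $p$. Let $\theta$ be the image under $Q$ of the Haar probability measure of the coset $\Omega=\gamma+V\otimes\Z_p$. Then $\mu_p(\gamma,n,V)=\lim_jp^j\,\theta(-n+p^j\Z_p)$.

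Each $t\in Q(\Omega)$ is the value of $Q$ at a \emph{non-zero} vector of $\Omega$. This is clear unless $t=0$ and $\Omega=V\otimes\Z_p$, and in that case it holds because a form of rank $r\geq5$ over $\Q_p$ is isotropic. At a non-zero vector, $Q$ is a submersion, hence the first coordinate of a local analytic chart. So $\theta$ dominates a positive multiple of the Haar measure on a neighborhood of $t$. Finitely many such neighborhoods cover the compact set $Q(\Omega)$, which contains $-A_\gamma$.
\end{proof}

\begin{corollary}\label{riemann}
Let $w:X\to\R$ be bounded, compactly supported, and continuous outside a closed $\sigma$-negligible set. Then
$$\frac1{c(n)}\sum_{\lambda\in L_n}w(\lambda/\sqrt n)\longrightarrow\frac1\kappa\int_Xw\,d\sigma.$$
\end{corollary}

\begin{proof}
For smooth $w$ this follows from Proposition \ref{circle} and Lemma \ref{series}, as $r/4<b/2$. In general, $w$ lies between two functions of $C_c^\infty(X)$ whose integrals are arbitrarily close.
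\end{proof}

\section{Equidistribution on compact subsets}

Call the variation \emph{generic} if no non-zero flat local section of $\V_\Q$ is identically of type $(1,1)$. A simple variation is generic. Indeed, by analytic continuation, the flat sections of $\V_\Z$ which are identically of type $(1,1)$ form a local system. If it were non-zero, its orthogonal would contradict simplicity.

In this section we assume only that the variation is generic and that $\V_\Z^\vee/\V_\Z$ is trivial.

\subsection{Construction of a Green function}\label{green}
Let $\Delta\subset S$ be a disc. Identify $\V_\Z$ with $V$ on $\Delta$, and let $v:\Delta\to V_\C$ be a holomorphic generator of $\mathcal F^2\mathcal V$. Thus $(v.v)=0$, $(v.\bar v)>0$ and $\omega=-dd^c\log(v.\bar v)$. For $x\in X$, the function
$$h_x=\frac{|(x.v)|^2}{(v.\bar v)}$$
on $\Delta$ does not depend on the choice of $v$.

Given $s\in\Delta$, write $x=x_++x_-$, with $x_+$ in the positive plane spanned by the real and imaginary parts of $v(s)$, and $x_-$ in its negative definite orthogonal. Then
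$$Q(x_+)=h_x(s),\qquad -Q(x_-)=1+h_x(s).$$
In particular, for each compact $K\subset\Delta$, the set
$$X_K=\{x\in X,\ h_x(s)\leq1\text{ for some }s\in K\}$$
is compact. If $dx_\pm$ are the Euclidean measures defined by $\pm Q$ on the two summands, then $dx=2^{r/2}|V^\vee/V|^{-1/2}dx_+dx_-$. The balls $\{Q(x_+)\leq h\}$ and $\{-Q(x_-)\leq u\}$ have volumes $\pi h$ and $(\pi u)^{b/2}/\Gamma(1+\frac b2)$. Hence
\begin{equation}\label{sigma}
d\sigma=\kappa\cdot\tfrac b2(1+h)^{\frac b2-1}\,dh\;d\vartheta_+\,d\vartheta_-,
\end{equation}
where $h=h_x(s)$ and $d\vartheta_\pm$ is the uniform probability measure on the directions of $x_\pm$.
\bigskip

Let $W\subset V_\R$ be the subspace of those $x$ for which $(x.v)$ vanishes identically. By genericity, $W$ meets no $L_n$. By (\ref{sigma}), $\sigma(X\cap W)=0$, since $h=0$ on $X\cap W$. For $x\in V_\R\setminus W$, let $\delta_x$ be the divisor of $(x.v)$, viewed as a measure on $\Delta$. Then $\nu_n=\sum_{\lambda\in L_n}\delta_{\lambda/\sqrt n}$ on $\Delta$.

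Fix once and for all a smooth function $\ell:[0,\infty)\to\R$ equal to $\log$ on $[1,\infty)$. For $x\in X$, put
$$G_x=\ell(h_x)-\log h_x,\qquad\Phi_x=dd^c\ell(h_x)-\omega.$$
The form $\Phi_x$ is smooth and depends smoothly on $x$. For $x\notin W$, the function $G_x$ is locally integrable, and the Poincaré--Lelong formula $dd^c\log h_x=\delta_x+\omega$ becomes
\begin{equation}\label{pl}
\delta_x=\Phi_x-dd^cG_x.
\end{equation}
All of $\delta_x$, $G_x$ and $\Phi_x$ vanish where $h_x>1$. So they vanish near $K$ when $x\notin X_K$.

\subsection{Counting the Hodge locus}

\begin{proposition}\label{local}
For every $f\in C_c^\infty(S)$ we have $\nu_n(f)/c(n)\to\mu(f)$. In particular,
$$\liminf_nN(\gamma,n)/c(n)\geq\mu(S).$$
\end{proposition}

\begin{proof}
We may assume that $f$ is real and that its support $K$ lies in a disc $\Delta$. Put $w(x)=\delta_x(f)$ for $x\notin W$, and $w=0$ on $W$. By Hurwitz's theorem on the zeros of a limit of holomorphic functions, $w$ is continuous on $V_\R\setminus W$. There it factors through the compact space $\P(V_\R/W)$, so it is bounded. Its restriction to $X$ is supported in $X_K$. Corollary \ref{riemann} therefore gives
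$$\frac{\nu_n(f)}{c(n)}\longrightarrow\frac1\kappa\int_Xw\,d\sigma.$$

By (\ref{sigma}), the integrals $\int_X|G_x(s)|\,d\sigma(x)$ and $\int_XG_x(s)\,d\sigma(x)$ are finite and do not depend on $s$. Since $\int_\Delta dd^cf=0$, formula (\ref{pl}) and Fubini's theorem yield
$$\int_Xw\,d\sigma=\int_\Delta f\int_X\Phi_x\,d\sigma(x).$$
This equals $\kappa\,\mu(f)$ by Lemma \ref{crofton} below.
\end{proof}

\begin{proposition}\label{compact}
If $S$ is projective, then $N(\gamma,n)=\mu(S)\,c(n)+O(n^{r/4})$.
\end{proposition}

\begin{proof}
The sums $G^{(n)}=\sum_{\lambda\in L_n}G_{\lambda/\sqrt n}$ and $\Phi^{(n)}=\sum_{\lambda\in L_n}\Phi_{\lambda/\sqrt n}$ are locally finite. They are defined on all of $S$, because the monodromy preserves $L_n$. By (\ref{pl}) we have $\nu_n=\Phi^{(n)}-dd^cG^{(n)}$, hence $N(\gamma,n)=\int_S\Phi^{(n)}$.

Let $f$ be a smooth function supported in a disc. The function $x\mapsto\int f\Phi_x$ belongs to $C_c^\infty(X)$, and its integral is $\kappa\,\mu(f)$ by Lemma \ref{crofton}. Proposition \ref{circle} gives
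$$\int_Sf\,\Phi^{(n)}=\mu(f)\,c(n)+O(n^{r/4}).$$
We conclude by summing over a finite partition of unity.
\end{proof}

The following formula replaces the Lie algebra computation of \cite[\S3.3]{tayou}.

\begin{lemma}\label{crofton}
We have $\int_X\Phi_x\,d\sigma(x)=\kappa\,\omega$ on $\Delta$.
\end{lemma}

\begin{proof}
We compute at a point $s$. Let $z$ be a local coordinate, $v'=dv/dz$ and $\varepsilon=\frac i{2\pi}dz\wedge d\bar z$. Multiplying $v$ by a unit, we arrange that $(v.\bar v)=1$ and $(v'.\bar v)=0$ at $s$. Since also $(v'.v)=0$, the vector $v'$ is of type $(1,1)$ at $s$. At this point we have
$$\omega=-(v'.\overline{v'})\,\varepsilon,\qquad\partial h_x=(x.v')\overline{(x.v)}\,dz,\qquad dd^ch_x=|(x.v')|^2\varepsilon+h_x\,\omega.$$
With $\psi(h)=h\ell'(h)-1$, the chain rule gives
$$\Phi_x=\psi'(h_x)\,|(x_-.v')|^2\,\varepsilon+\psi(h_x)\,\omega.$$
The vector $x_-$ lies on the sphere $(x_-.x_-)=-2(1+h)$ of a space of dimension $b$. The average of $|(x_-.v')|^2\varepsilon$ over this sphere is $\frac2b(1+h)\,\omega$. By (\ref{sigma}),
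$$\int_X\Phi_x\,d\sigma(x)=\kappa\,\omega\int_0^\infty\frac d{dh}\Big(\psi(h)(1+h)^{b/2}\Big)\,dh.$$
The last integral is $1$, since $\psi(0)=-1$ and $\psi=0$ on $[1,\infty)$.
\end{proof}

\section{End of the proof}

We return to the hypotheses of Theorem \ref{main}. What is left to prove is an upper bound for $N(\gamma,n)$.

\subsection{First reduction}\label{facts}
Choose a neat subgroup $\Gamma$ of finite index in $\mathrm O(V)$ which lies in the identity component of $\mathrm O(V_\R)$ and acts trivially on $V^\vee/V$. If $S'\to S$ is a connected finite étale cover, the variation stays generic on $S'$, and the measures $\nu_n$ and $\mu$ of $S'$ push forward to those of $S$ multiplied by the degree. We will use simplicity only through genericity, so we may assume that the monodromy lies in $\Gamma$. We then have a non-constant period map
$$\rho:S\to Y=\Gamma\backslash D,$$
where $D$ is a component of $\{[v]\in\P(V_\C),\ (v.v)=0,\ (v.\bar v)>0\}$. The manifold $Y$ has dimension $b$. It carries a tautological variation of Hodge structure, whose Hodge bundle we denote by $\mathcal L$. We use the following facts.

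\begin{itemize}
\item[(a)] (Baily--Borel \cite{bb}.) The manifold $Y$ is a Zariski open subset of an irreducible projective variety $Y^*\subset\P^M$, with $\mathcal O(1)|_Y=\mathcal L^{\otimes k}$ for some $k\geq1$. The boundary $Y^*\setminus Y$ has dimension at most $1$.
\item[(b)] (Borel \cite{borel}.) Every holomorphic map from a smooth quasi-projective curve to $Y$ is algebraic.
\item[(c)] (Mumford \cite[Theorem 3.1 and Proposition 3.4]{mumford}.) Consider a holomorphic map from a disc to $Y^*$ which sends every $z\neq0$ into $Y$. The Hodge norm of a local generator $\tau$ of $\mathcal O(1)$ satisfies $\log\|\tau(z)\|=O(\log\log|z|^{-1})$ as $z\to0$.
\end{itemize}
Mumford works on a toroidal compactification. The estimate (c) also follows directly from the curve lemma \cite[Theorem 5]{bruinier}.
\bigskip

Let $C\subset Y^*$ be an irreducible closed curve which meets $Y$, and let $C^\circ$ be the normalization of $C\cap Y$. We write $\mu(C)=\int_{C^\circ}\omega$. Fact (c) is needed only for the standard formula
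\begin{equation}\label{degree}
k\,\mu(C)=\deg C.
\end{equation}
To recall its proof, let $\tau_0,\dots,\tau_M$ be the homogeneous coordinates and put $u=\log\sum_i\|\tau_i\|^2$. On $C^\circ$ we have $dd^cu=\omega_{FS}-k\omega$, and the Fubini--Study form $\omega_{FS}$ has integral $\deg C$. At a puncture, the mean $m(y)$ of $u$ on the circle $|z|=e^{-y}$ is $O(\log y)$ by (c). So $m'(y)\to0$ along some sequence $y\to\infty$. Up to a constant factor, $m'(y)$ is the contribution of this circle to Stokes' formula, and (\ref{degree}) follows.

The \emph{Heegner divisor} $\cZ(\gamma,-n)$ is the effective divisor on $Y$ whose pullback to $D$ is the locally finite sum of the divisors $(\lambda.v)=0$ for $\lambda\in L_n$. Its dimension $b-1\geq2$ exceeds that of the boundary. By the theorems of Remmert--Stein and Chow, its closure $\overline\cZ_n$ in $Y^*$ is an algebraic cycle.

Call the curve $C$ \emph{generic} if $C\cap Y$ is non-empty and lies in no Heegner divisor, of any type. This means exactly that the variation on $C^\circ$ is generic, so Section 3 applies to $C^\circ$. The corresponding number $N(\gamma,n)$, which we denote by $N_C(n)$, is the degree of the pullback of $\cZ(\gamma,-n)$ to $C^\circ$. We extend $N_C(n)$ and $\mu(C)$ by linearity to sums of generic curves.

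\subsection{An upper bound}

\begin{lemma}\label{residual}
Let $C\subset Y^*$ be a generic curve. For $d$ large enough, there are effective $1$-cycles $B$ and $B'$, each the proper intersection of $Y^*$ with $b-1$ hypersurfaces of degree $d$, such that:
\begin{itemize}
\item[(i)] all the components of $B$ and $B'$ are generic;
\item[(ii)] $C$ is a component of $B$, and $B'$ is contained in $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E$ be either $C$ or the empty set. For $d$ large, the linear system of hypersurfaces of degree $d$ containing $E$ has base locus $E$. If $T$ is a locally closed subvariety of $\P^M\setminus E$, then $b-1$ general members of this system cut $T$ in dimension at most $\dim T-(b-1)$. As $\C$ is uncountable, we can impose this simultaneously for the complements of $E$ in $Y^*$, in the boundary, and in each of the countably many Heegner divisors.

The intersection of the chosen hypersurfaces with $Y^*$ then contains $E$ and has dimension at most $1$. It has pure dimension $1$ by Krull's theorem. Outside $E$, it meets each Heegner divisor in a finite set, and it misses the boundary because $b-1\geq2$. So its components are generic. We obtain $B$ for $E=C$, and $B'$ for $E=\emptyset$.
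\end{proof}

\begin{proposition}\label{upper}
Every generic curve $C\subset Y^*$ satisfies
$$\limsup_nN_C(n)/c(n)\leq\mu(C).$$
\end{proposition}

\begin{proof}
Take $B$ and $B'$ as in Lemma \ref{residual}. Both have degree $d^{b-1}\deg Y^*$, so $\mu(B)=\mu(B')$ by (\ref{degree}).

Since the components of $B$ are generic, the $b-1$ hypersurfaces defining $B$ meet $\overline\cZ_n$ in a finite set. By Bézout's theorem, they cut out on $\overline\cZ_n$ an effective $0$-cycle of degree $d^{b-1}\deg\overline\cZ_n$. On the smooth variety $Y$, the intersection of $b$ divisors which meet properly does not depend on their order \cite[\S2.4]{fulton}. The part of this $0$-cycle lying in $Y$ is therefore $\cZ(\gamma,-n)\cdot B|_Y$, whose degree is $N_B(n)$. The same holds for $B'$, and in that case the whole $0$-cycle lies in $Y$. Thus
$$N_B(n)\leq d^{b-1}\deg\overline\cZ_n=N_{B'}(n).$$
The components of $B'$ are projective curves in $Y$. By Proposition \ref{compact} and Lemma \ref{series}, $N_{B'}(n)/c(n)$ tends to $\mu(B')=\mu(B)$.

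Write $B=C+C'$, with $C'$ effective. Proposition \ref{local}, applied to the components of $C'$, gives $\liminf_nN_{C'}(n)/c(n)\geq\mu(C')$. Hence
\[
\limsup_n\frac{N_C(n)}{c(n)}\leq\mu(B)-\mu(C')=\mu(C).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $n\notin A_\gamma$, then $L_n$ is empty and $N(\gamma,n)=0$. The assertions on $\fS(n)$ and on projective curves are Lemma \ref{series} and Proposition \ref{compact}.

By (b), the closure $C$ of $\rho(S)$ in $Y^*$ is an algebraic curve. It is generic, and $\rho$ factors through a non-constant morphism $S\to C^\circ$, say of degree $m$. Counted with multiplicity, its fibers have at most $m$ points, and all but finitely many have exactly $m$. So
$$N(\gamma,n)\leq m\,N_C(n),\qquad\mu(S)=m\,\mu(C).$$
In particular $0<\mu(S)<\infty$ by (\ref{degree}). Propositions \ref{upper} and \ref{local} now give $N(\gamma,n)/c(n)\to\mu(S)$, which completes the proof of (i).

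The positive measures $\nu_n/c(n)$ converge to $\mu$ against compactly supported functions by Proposition \ref{local}, and their total masses converge to $\mu(S)<\infty$. They therefore converge against all bounded continuous functions, which is (ii).
\end{proof}

\begin{remark}
In \cite[\S3.3]{tayou}, each pair $(s,\lambda)$ is counted once rather than $\ord_s(\lambda.v)$ times. The asymptotic equivalent in (i) and assertion (ii) hold for this smaller count too. It is enough to check Proposition \ref{local}. In its proof, the weight stays bounded, and it changes only on the compact set of those $x\in X$ for which $(x.v)$ and $(x.v')$ have a common zero in $K$. As $\rho$ is not constant, $v$, $\bar v$ and $v'$ are linearly independent at all but finitely many points of $K$. This set is thus covered by finitely many real subspaces of codimension $2$ and by a two-parameter family of real subspaces of codimension at least $3$. Hence it is $\sigma$-negligible, and Corollary \ref{riemann} gives the same limit.
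\end{remark}

\end{document}
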